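\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{restated}[1]{\par\medskip\noindent\textbf{#1.}\itshape}{\par\medskip}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Cpt}{\mathbb{K}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\hot}{\mathbin{\hat{\otimes}}}
\newcommand{\kk}{kk^{\mathrm{alg}}}
\newcommand{\ev}{\mathrm{ev}}
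\newcommand{\ch}{\mathrm{ch}}
\newcommand{\diag}{\mathrm{diag}}

\title{The smooth stabilisation in the $K$-theory\\ of locally convex algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare the two stabilisations used in the $K$-theory of locally convex algebras, by the smooth compact operators $\cK$ and by a Schatten ideal $\cL^p$. We show that $A\mapsto K_0(A\hot\cK)$ is not diffotopy invariant, so Higson's homotopy invariance theorem has no analogue for $\cK$. More generally, we determine all operator ideals whose stabilisation makes $K_0$ polynomially homotopy invariant. We then prove that indices in Cuntz's bivariant theory $\kk$ grow subpolynomially. It follows that $\kk$ is not Morita invariant and differs from the theory of Cuntz and Thom, already on nuclear algebras and already in the covariant variable.
\end{abstract}

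\tableofcontents

\section{Introduction and results}

This paper concerns the choice of stabilisation in topological $K$-theory. A \emph{locally convex algebra} is a complex algebra, not necessarily unital, with a complete locally convex topology and a jointly continuous product. Besides Banach algebras, the class contains every algebra of countable dimension, equipped with the \emph{fine} topology given by all seminorms \cite[Prop.~2.1]{CuW}. We write $\hot$ for the completed projective tensor product. The algebra $A[0,1]$ consists of the smooth functions $[0,1]\to A$ whose derivatives of positive order vanish at both ends, and $A(0,1)$ is the ideal of those which themselves vanish at both ends. A \emph{diffotopy} is a continuous homomorphism $A\to B[0,1]$.

\begin{definition}
The algebra $\cK$ of \emph{smooth compact operators} consists of the matrices $(a_{ij})_{i,j\geq 0}$ with $\sum_{i,j}(1+i)^m(1+j)^m|a_{ij}|<\infty$ for every $m$.
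\end{definition}

Phillips used $\cK$ to define the $K$-theory of Fr\'echet algebras \cite{Ph}. Cuntz used it to construct bivariant theories, first $kk$ for projective limits of Banach algebras \cite{CuD} and then $\kk$ for all locally convex algebras \cite{CuW}. A description of $\kk_0(\C,A)$ in terms of idempotents was left open. Cuntz and Thom obtained one after a change of stabilisation. Let $\cL^p$ be the Schatten ideal, let $\cL^\infty=\Cpt$ be the ideal of compact operators, and put $kk^{\cL^p}_n(A,B):=\kk_n(A,B\hot\cL^p)$. Their result extends Higson's theorem for $C^*$-algebras \cite{Hi}.

\begin{theorem}[\cite{CuT}]\label{thm:CT}
For $1<p\leq\infty$ the functor $A\mapsto K_0(A\hot\cL^p)$ on locally convex algebras is diffotopy invariant, and it is naturally isomorphic to $kk_0^{\cL^p}(\C,A)$. The theories $kk^{\cL^p}$ with $1\leq p<\infty$ are all naturally isomorphic.
\end{theorem}

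Corti\~nas and Thom extended the invariance statement to Fr\'echet operator ideals and, for polynomial homotopies, to the ideals that they call sub-harmonic \cite{CoT}. None of these results covers $\cK$, and two questions remain.
\begin{enumerate}
\item[(I)] Is $A\mapsto K_0(A\hot\cK)$ diffotopy invariant?
\item[(II)] Is the comparison $\kk\to kk^{\cL^p}$, induced by a rank one projection $\iota:\C\to\cL^p$, an isomorphism?
\end{enumerate}
Question (I) is recorded as open in the recent work of Datta and Mukherjee \cite[\S1]{DM}, where it is the reason for an additional Schatten stabilisation. Question (II) asks whether Theorem~\ref{thm:CT} describes the original theory or a new one. It is also a basic test of Morita invariance, since the Banach algebra $\cL^1=H\hot H^*$ is Morita equivalent to $\C$. In Paravicini's theory for Banach algebras this invariance is imposed in the construction \cite{Pa}.

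We answer both questions in the negative. The first answer is:

\begin{restated}{Theorem \ref{thm:cusp}}
The algebra $A=x^2\C[x]$ is contractible, but $K_0(A\hot\cK)$ contains a copy of $\C$. Hence $K_0(-\hot\cK)$ is invariant neither under diffotopies nor under polynomial homotopies.
\end{restated}

The obstruction is a trace, and for operator ideals it is the only one. Let $\cI$ be a non-zero proper ideal of bounded operators on a separable Hilbert space. Its \emph{root} $\sqrt{\cI}$ consists of the $T$ such that $|T|^m\in\cI$ for some $m$. Write $\mu^a(T)$ for the sequence of arithmetic means of the singular values of $T$.

\begin{restated}{Theorem \ref{thm:ideals}}
The following conditions are equivalent.
\begin{enumerate}
\item[(1)] $K_0(R\otimes\cI)\to K_0(R[t]\otimes\cI)$ is an isomorphism for every complex algebra $R$.
\item[(2)] $K_0(x^2\C[x]\otimes\cI)=0$.
\item[(3)] For every $T\in\cI$, some power of the sequence $\mu^a(T)$ belongs to $\cI$.
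\item[(4)] There is no non-zero trace on $\sqrt{\cI}$.
\end{enumerate}
\end{restated}

Roots and commutator spaces of ideals were brought into $K$-theory by Wodzicki \cite{Wo}, and they are central in \cite{CoT}. Our proof uses the description of commutator spaces by Dykema, Figiel, Weiss and Wodzicki \cite{DFWW}.

Question (II) needs another invariant, because both theories are diffotopy invariant by construction. A class $\alpha\in\kk_0(A,\C)$ and an idempotent $e\in A$ have an index $\langle\alpha,e\rangle\in\Z$. For a finitely summable Fredholm module, the index is bounded by a polynomial in the size of $e$. Classes in $\kk$ satisfy a stronger bound.

\begin{restated}{Theorem \ref{thm:growth}}
Let $A$ be a locally convex algebra and $\alpha\in\kk_0(A,\C)$. For every $\varepsilon>0$ there are a continuous seminorm $\nu$ and a constant $C$ such that
\[
|\langle\alpha,e\rangle|\leq C\,(1+\nu(e))^{\varepsilon}\quad\text{for all idempotents }e\in A.
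\]
\end{restated}

\begin{restated}{Corollary \ref{cor:morita}}
Let $1\leq p\leq\infty$. There is a commutative nuclear Fr\'echet algebra $\Lambda$ with submultiplicative seminorms for which $\kk_0(\Lambda,\C)\to kk_0^{\cL^p}(\Lambda,\C)$ is not surjective. The map $\iota:\C\to\cL^p$ is invertible neither in $\kk$ nor in $kk$.
\end{restated}

The theories still differ when the first variable is $\C$. So there are two distinct topological $K$-theories of locally convex algebras.

\begin{restated}{Theorem \ref{thm:two}}
Let $1\leq p\leq\infty$. The map $\kk_0(\C,A)\to kk_0^{\cL^p}(\C,A)$ fails to be surjective for some commutative nuclear locally convex algebra $A$, and fails to be injective for some nuclear locally convex algebra $A$.
\end{restated}

Finally, the growth bound excludes a familiar class.

\begin{restated}{Proposition \ref{prop:sphere}}
Let $1\leq k<\infty$. Every class in $\kk_0(C^k(S^2),\C)$ vanishes on the Bott element. In particular, none of them induces the index map of the Dirac operator.
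\end{restated}

We make no claim about the coefficient ring $\kk_*(\C,\C)$. We also do not decide whether the comparison in (II) is an isomorphism on algebras of countable dimension.

\paragraph{Outline.} Section~\ref{sec:alg} treats question (I) and proves Theorems~\ref{thm:cusp} and~\ref{thm:ideals}. In Section~\ref{sec:growth} we bound the degree of a homomorphism by counting points of a real algebraic set, and deduce Theorem~\ref{thm:growth}. Section~\ref{sec:two} uses the same bound to prove Theorem~\ref{thm:two}. The sphere is discussed in Section~\ref{sec:sphere}.

\section{The algebraic $K$-theory of stabilised algebras}\label{sec:alg}

For fine algebras, stabilisation is a purely algebraic operation.

\begin{lemma}\label{lem:fine}
Let $V$ be a vector space of countable dimension with the fine topology, and let $E$ be a complete locally convex space with a continuous norm. Then $V\hot E=V\otimes E$ as vector spaces.
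\end{lemma}
\begin{proof}
After the choice of a basis, the topology of $V$ is given by all weighted $\ell^1$-norms. Hence $V\hot E$ consists of the sequences $(x_i)$ in $E$ such that $\sum c_i\,q(x_i)<\infty$ for all positive weights $(c_i)$ and all continuous seminorms $q$. If $q$ is a norm, this forces $x_i=0$ for almost all $i$.
\end{proof}

\subsection{Operator ideals}

Let $H$ be a separable Hilbert space of infinite dimension, and let $\cB$ be its algebra of bounded operators. An \emph{operator ideal} is a non-zero proper two-sided ideal $\cI\subset\cB$. We write $\mu_1(T)\geq\mu_2(T)\geq\dots$ for the singular values of a compact operator, and
\[
\mu_n^a(T):=\frac{\mu_1(T)+\dots+\mu_n(T)}{n}\,.
\]
A sequence \emph{belongs to} $\cI$ if the corresponding diagonal operator does. An operator $T$ lies in $\cI$ exactly when $\mu(T)$ belongs to $\cI$.

The sets $\cI_m:=\{T\mid |T|^m\in\cI\}$ form an increasing sequence of operator ideals with union $\sqrt{\cI}$. Any product of $m$ elements of $\cI_m$ lies in $\cI$. The ideal $\sqrt\cI$ contains all positive powers of its positive elements.

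A \emph{trace} on $\cI$ is a linear functional which vanishes on the span $[\cB,\cI]$ of the commutators. No continuity is assumed. We extend a trace to matrices over $\cI$ by summing over the diagonal.

\begin{theorem}[{\cite[Thm.~5.6]{DFWW}}]\label{thm:DFWW}
A positive operator $T\in\cI$ lies in $[\cB,\cI]$ if and only if $\mu^a(T)$ belongs to $\cI$.
\end{theorem}

\subsection{The group $K_0(x^2\cK[x])$}

The next lemma is a version of Higman's linearisation trick. We extract roots so that every entry of the companion matrix stays in the ideal.

\begin{lemma}\label{lem:trace}
Let $\tau$ be a trace on $\sqrt\cI$. Suppose that
\[
g=1+k_1x+\dots+k_dx^d,\qquad k_i\in M_r(\sqrt\cI),
\]
is invertible in $M_r(\cB[x])$. Then $\tau(k_1)=0$.
\end{lemma}
\begin{proof}
Put $c:=(\sum_i k_i^*k_i)^{1/(2d)}\in M_r(\sqrt\cI)$. Since $k_i^*k_i\leq c^{2d}$, we have $k_i=v_ic^d$ for contractions $v_i$. Thus $k_i=b_ic^{i-1}$ with $b_i:=v_ic^{d-i+1}\in M_r(\sqrt\cI)$. Consider
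\[
N:=\begin{pmatrix}
-b_1&-b_2&\cdots&-b_d\\
c&0&\cdots&0\\
&\ddots&\ddots&\vdots\\
0&&c&0
\end{pmatrix}\in M_{rd}(\sqrt\cI).
\]
Deleting the first block row and column of $1-xN$ leaves a unipotent triangular matrix. Its Schur complement in $1-xN$ is $1+\sum_i b_ic^{i-1}x^i=g$. Therefore $1-xN$ has a polynomial inverse. As a power series this inverse is $\sum_i N^ix^i$, so $N$ is nilpotent.

Let $E_i$ be the orthogonal projection onto $\ker N^i\ominus\ker N^{i-1}$. Finitely many $E_i$ are non-zero, their sum is $1$, and $E_iNE_i=0$. It follows that
\[
-\tau(k_1)=\tau(N)=\sum_i\tau(E_iN)=\sum_i\tau(E_iNE_i)=0.\qedhere
\]
\end{proof}

Let $D\subset\sqrt\cI$ be a subalgebra. Put $P:=\C\oplus xD[x]$ and $\bar P:=P/x^2D[x]$. There is an exact sequence
\begin{equation}\label{eq:cuspseq}
K_1(P)\longrightarrow K_1(\bar P)\stackrel{\partial}{\longrightarrow}K_0(x^2D[x]).
\end{equation}
For $D=\C$ the boundary map produces Schanuel's line bundles on the cuspidal cubic.

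\begin{proposition}\label{prop:boundary}
If $k\in D$ and $\tau(k)\neq0$ for some trace $\tau$ on $\sqrt\cI$, then $\partial[1+xk]\neq0$.
\end{proposition}
\begin{proof}
An element of $GL_r(\bar P)$ has the form $a+xl$ with $a\in GL_r(\C)$ and $l\in M_r(D)$. The formula $\delta(a+xl):=\tau(a^{-1}l)$ defines a homomorphism to $\C$ which is compatible with increasing $r$. It therefore factors through $K_1(\bar P)$. For $g\in GL_r(P)$, Lemma~\ref{lem:trace} applied to $g(0)^{-1}g$ shows that $\delta$ vanishes on the image of $g$. As $\delta(1+xk)\neq0$, the claim follows from \eqref{eq:cuspseq}.
\end{proof}

\begin{theorem}\label{thm:cusp}
The algebra $A=x^2\C[x]$ is contractible, but $K_0(A\hot\cK)$ contains a copy of $\C$. Hence $K_0(-\hot\cK)$ is invariant neither under diffotopies nor under polynomial homotopies.
\end{theorem}
\begin{proof}
The substitution $x\mapsto tx$ is a polynomial homotopy from $0$ to the identity of $A$. After reparametrising $t$ it is a diffotopy. By Lemma~\ref{lem:fine}, $A\hot\cK=x^2\cK[x]$.

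The singular values of an element of $\cK$ decrease rapidly. So $\cK$ is a subalgebra of $\cI:=\bigcap_{p>0}\cL^p$. This ideal equals its root, and the ordinary trace is defined on it. Let $e_{00}\in\cK$ be the first matrix unit. By Proposition~\ref{prop:boundary}, the homomorphism $\lambda\mapsto\partial[1+\lambda xe_{00}]$ embeds $\C$ in $K_0(x^2\cK[x])$.
\end{proof}

\begin{remark}
Give $A$ the fine bornology. Then its completed bornological tensor product with $\cK$ is again $x^2\cK[x]$. So the theorem also answers (I) in the setting of \cite{DM}.
\end{remark}

\subsection{The ideals with a homotopy invariance theorem}

We identify $H\otimes H$ with $H$ by a unitary.

\begin{lemma}\label{lem:tensor}
If $\sqrt\cI$ has no non-zero trace, then $T\otimes S\in\sqrt\cI$ for all $T\in\sqrt\cI$ and $S\in\cL^2$.
\end{lemma}
\begin{proof}
Let $\omega:=\diag(1,1/2,1/3,\dots)$. We first check that $\mu_m(Y\otimes\omega)\leq\mu^a_m(Y)$ for every compact $Y$ (compare \cite{DFWW}). Let $\lambda>\mu_m^a(Y)$. Then $\mu_i(Y)\geq\lambda$ implies $i<m$. So the number of pairs $(i,n)$ with $\mu_i(Y)/n\geq\lambda$ is at most
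\[
\lambda^{-1}\sum_{i<m}\mu_i(Y)\leq\lambda^{-1}m\,\mu_m^a(Y)<m,
\]
which gives the inequality. Since $\mu_n(S)^2\leq\|S\|_2^2/n$, we obtain
\[
\mu_m(T\otimes S)^2\leq\|S\|_2^2\,\mu_m(|T|^2\otimes\omega)\leq\|S\|_2^2\,\mu_m^a(|T|^2).
\]
The hypothesis says that $\sqrt\cI=[\cB,\sqrt\cI]$. So the last sequence belongs to $\sqrt\cI$, by Theorem~\ref{thm:DFWW}.
\end{proof}

We shall also use a case of Goodwillie's theorem. If $N$ is a nilpotent ideal in a unital $\mathbb{Q}$-algebra $B$, there is a natural isomorphism
\begin{equation}\label{eq:goodwillie}
K_1(B,N)\cong HC_0(B,N)=N/[B,N].
\end{equation}
This holds rationally by \cite{Go}, and the left hand side is a rational vector space by \cite{We}.

\begin{theorem}\label{thm:ideals}
For an operator ideal $\cI$ the following conditions are equivalent.
\begin{enumerate}
\item[(1)] $K_0(R\otimes\cI)\to K_0(R[t]\otimes\cI)$ is an isomorphism for every complex algebra $R$.
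\item[(2)] $K_0(x^2\C[x]\otimes\cI)=0$.
\item[(3)] For every $T\in\cI$, some power of the sequence $\mu^a(T)$ belongs to $\cI$.
\item[(4)] There is no non-zero trace on $\sqrt{\cI}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Condition (1) implies (2) because $x^2\C[x]$ is polynomially contractible.

Assume (2). By Proposition~\ref{prop:boundary} with $D=\cI$, every trace on $\sqrt\cI$ vanishes on $\cI$. Thus $\cI\subset[\cB,\sqrt\cI]$, and Theorem~\ref{thm:DFWW} for the ideal $\sqrt\cI$ gives (3).

Assume (3), and let $T\geq0$ with $T^m\in\cI$. By convexity, $\mu^a(T)^m\leq\mu^a(T^m)$. So $\mu^a(T)$ belongs to $\sqrt\cI$, and $T\in[\cB,\sqrt\cI]$. As the positive elements span $\sqrt\cI$, we obtain (4).

Finally assume (4), and put $S:=tR[t]$. Since $K_0$ is split exact, (1) amounts to $K_0(S\otimes\cI)=0$. We show that this group embeds in $K_0(S\otimes\sqrt\cI)$, and that the latter vanishes.

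Let $B:=(S^+\otimes\cB)/(S\otimes\cI)$, where $S^+$ is the unitisation. The ideals $N_m:=S\otimes(\cI_m/\cI)$ of $B$ are nilpotent, and there are exact sequences
\[
K_1(B,N_m)\longrightarrow K_0(S\otimes\cI)\longrightarrow K_0(S\otimes\cI_m).
\]
By \eqref{eq:goodwillie}, the colimit over $m$ of the groups on the left is a quotient of $S\otimes(\sqrt\cI/[\cB,\sqrt\cI])$, which is zero. This proves the embedding.

By Lemma~\ref{lem:tensor} we have homomorphisms
\[
\sqrt\cI\xrightarrow{\ \mathrm{id}\otimes\iota\ }\sqrt\cI\otimes\cL^2\longrightarrow\sqrt\cI.
\]
Their composite is $T\mapsto vTv^*$ for an isometry $v$. After the corner embedding into $2\times2$ matrices it becomes conjugation by the unitary
\begin{equation}\label{eq:dilation}
\begin{pmatrix}v&1-vv^*\\0&v^*\end{pmatrix},
\end{equation}
so it induces the identity on $K_0(S\otimes\sqrt\cI)$. This group is therefore a retract of $K_0(tR'[t]\otimes\cL^2)$, where $R':=R\otimes\sqrt\cI$. Now $R'$ is the filtered union of its subalgebras $R''$ of countable dimension. Each $tR''[t]$ is a contractible locally convex algebra in the fine topology. Hence $K_0(tR''[t]\otimes\cL^2)=0$ by Lemma~\ref{lem:fine} and Theorem~\ref{thm:CT}. Passing to the colimit proves (1).
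\end{proof}

Applied to a rank one projection, condition (3) says that $\cI$ contains $\cL^p$ for some $p>0$. This is necessary but not sufficient.

\begin{example}
Put $\lambda_j:=2^{-j!}$ and $n_j:=2^{(j+1)!}$ for $j\geq1$, and $n_0:=0$. Let $T$ have singular values $\mu_n(T)=\lambda_j$ for $n_{j-1}<n\leq n_j$. Let $\cI$ be generated by $T$ and all $\cL^p$ with $p<\infty$. Every decreasing sequence in $\cI$ is
\[
O\big(\mu_{\lceil n/k\rceil}(T)+n^{-1/k}\big)
\]
for some integer $k\geq1$. At $n=jn_j$ with $j>k$, this bound is $O(\lambda_j^{(j+1)/k})$, whereas $\mu_n^a(T)\geq\lambda_j/j\geq\lambda_j^2$. So (3) fails for $\cI$, although it holds for the smaller ideal $\cL^1$ and for the larger ideal $\Cpt$.
\end{example}

\section{The growth of indices in $\kk$}\label{sec:growth}

\subsection{The degree of a homomorphism}

We recall the construction of \cite[\S\S3--4]{CuW}. Let $TA$ be the locally convex tensor algebra of $A$, without unit, and let $JA$ be the kernel of the multiplication $TA\to A$. The inclusion $A\subset TA$ is a linear section, so there is a continuous linear projection $TA\to JA$. Writing $\langle-,-\rangle$ for diffotopy classes of continuous homomorphisms, one defines
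\begin{equation}\label{eq:kk}
\kk_m(A,B):=\varinjlim_n\,\big\langle J^{n-m}A,\ \cK\hot B(0,1)^n\big\rangle .
\end{equation}
The transition maps are the classifying maps of the cone extensions, and addition is given by block sum. In both variables the theory is diffotopy invariant, $\cK$-stable and $2$-periodic, and has long exact sequences for linearly split extensions. By definition $\kk_m(A,B(0,1))=\kk_{m+1}(A,B)$.

Suppose that $A$ has countable dimension and the fine topology. Then its algebraic tensor algebra is a locally convex algebra in the fine topology, and so equals $TA$. Consequently the algebras $J^n\C$ involve no completion. For instance, $T\C=x\C[x]$, and $J\C$ consists of the polynomials vanishing at $0$ and $1$.

We need two facts about negative algebraic $K$-theory.
\begin{enumerate}
\item[(K1)] For every ring $D$, the group $K_{-n}(D)$ is a natural subgroup of $K_0(D[z_1^{\pm1},\dots,z_n^{\pm1}])$. Every ideal $I\subset D$ gives a natural long exact sequence with boundary maps $\partial:K_{-n}(D/I)\to K_{-n-1}(I)$, $n\geq0$ (\cite{Ba}, see also \cite{Co}).
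\item[(K2)] For a $C^*$-algebra $D$, map the Laurent polynomials into $C(\T^n,D)$ and project $K_0(C(\T^n,D))$ onto its summand $K_0(C_0(\R^n,D))$. If $D$ is stable, the resulting map $K_{-n}(D)\to K_{-n}^{\mathrm{top}}(D)$ is an isomorphism (\cite{Ka}, see also \cite{Ro}).
\end{enumerate}

Put $S^n\Cpt:=C_0((0,1)^n,\Cpt)$. By (K2), the boundary maps of the extensions
\[
0\to S^{n+1}\Cpt\to C_0([0,1),S^n\Cpt)\to S^n\Cpt\to0
\]
are isomorphisms. We use them to identify $K_{-n}(S^n\Cpt)$ with $K_0(\Cpt)=\Z$. Define $u_n\in K_{-n}(J^n\C)$ by $u_0:=[1]$ and $u_{n+1}:=\partial u_n$, using the ideal $J^{n+1}\C\subset TJ^n\C$.

\begin{definition}
The \emph{degree} of a homomorphism $g:J^n\C\to S^n\Cpt$ is $\deg g:=g_*(u_n)\in\Z$.
\end{definition}

This applies to homomorphisms into $\cK(0,1)^n$, and into $\cK\hot\cL^p(0,1)^n$, since both algebras map to $S^n\Cpt$. The degree is additive, and it is homotopy invariant by (K2). Naturality of $\partial$ shows that the transition maps in \eqref{eq:kk} preserve it. We obtain homomorphisms
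\[
\deg:\kk_0(\C,\C)\to\Z,\qquad\deg:\kk_0(\C,\cL^p)\to\Z,
\]
with $\deg\circ\,\iota_*=\deg$.

All remaining results rest on the following estimate, whose proof is given in Section~\ref{sec:proof}. The set $\Sigma$ in it does not depend on $\varepsilon$.

\begin{theorem}\label{thm:degree}
For each $n\geq1$ there is a finite set $\Sigma\subset J^n\C$ with the following property. For every $\varepsilon>0$ there are a continuous seminorm $q$ on $\cK(0,1)^n$ and a constant $C$ such that
\[
|\deg g|\leq C\,\Big(1+\max_{a\in\Sigma}q(g(a))\Big)^{\varepsilon}
\]
for all homomorphisms $g:J^n\C\to\cK(0,1)^n$.
\end{theorem}

\subsection{The index pairing}

An idempotent $e\in A$ defines a homomorphism $\hat e:\C\to A$. Let $\alpha$ be a class in $\kk_0(A,\C)$ or in $\kk_0(A,\cL^p)$, represented by a homomorphism $f$ on $J^nA$. Its \emph{index} on $e$ is
\[
\langle\alpha,e\rangle:=\deg(\hat e^*\alpha)=\deg(f\circ J^n\hat e).
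\]
The index is additive on orthogonal idempotents, and $\langle\iota_*\alpha,e\rangle=\langle\alpha,e\rangle$.

Call a map between locally convex spaces a \emph{continuous polynomial} if it is a finite sum of maps $v\mapsto\phi(v,\dots,v)$, with each $\phi$ multilinear and jointly continuous.

\begin{lemma}\label{lem:poly}
For each $a\in J^n\C$ there is a continuous polynomial $\Phi_a:A\to J^nA$ such that $J^n\hat e(a)=\Phi_a(e)$ for all idempotents $e\in A$.
\end{lemma}
\begin{proof}
For $n=0$ take $\Phi_a(v)=av$. For $n>0$, the element $a$ is a finite sum of tensors $a_1\otimes\dots\otimes a_l$ with $a_i\in J^{n-1}\C$. The corresponding sum of the maps $v\mapsto\Phi_{a_1}(v)\otimes\dots\otimes\Phi_{a_l}(v)$ is a continuous polynomial $A\to TJ^{n-1}A$, and its value at $e$ is $J^n\hat e(a)$. Compose it with the projection onto $J^nA$.
\end{proof}

\begin{theorem}\label{thm:growth}
Let $A$ be a locally convex algebra and $\alpha\in\kk_0(A,\C)$. For every $\varepsilon>0$ there are a continuous seminorm $\nu$ and a constant $C$ such that
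\[
|\langle\alpha,e\rangle|\leq C\,(1+\nu(e))^{\varepsilon}\quad\text{for all idempotents }e\in A.
\]
\end{theorem}
\begin{proof}
Represent $\alpha$ by $f:J^nA\to\cK(0,1)^n$ with $n\geq1$. Let $\Sigma$ be as in Theorem~\ref{thm:degree}, and let $d\geq1$ bound the degrees of the polynomials $\Phi_a$, $a\in\Sigma$. Choose the seminorm $q$ which that theorem provides for $\varepsilon/d$. By continuity there are $\nu$ and $C'$ such that
\[
q(f\Phi_a(v))\leq C'(1+\nu(v))^d
\]
for all $v\in A$ and $a\in\Sigma$. Now apply Theorem~\ref{thm:degree} to $g=f\circ J^n\hat e$.
\end{proof}

For the rest of the paper fix a decomposition $H=\bigoplus_{j\geq0}H_j$ with $\dim H_j=2^j$. Let $P_j$ be the projection onto $H_j$, and take $\iota(1)=P_0$. Write $e_j$ for the sequence with $1$ in position $j$ and $0$ elsewhere.

\begin{corollary}\label{cor:morita}
Let $1\leq p\leq\infty$. There is a commutative nuclear Fr\'echet algebra $\Lambda$ with submultiplicative seminorms for which $\kk_0(\Lambda,\C)\to kk_0^{\cL^p}(\Lambda,\C)$ is not surjective. The map $\iota:\C\to\cL^p$ is invertible neither in $\kk$ nor in $kk$.
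\end{corollary}
\begin{proof}
Let $\Lambda$ consist of the sequences $(a_j)_{j\geq0}$ such that
\[
\nu_m(a):=\sum_j2^j(1+j)^m|a_j|<\infty\quad\text{for all }m\geq0,
\]
with the pointwise product. The norms $\nu_m$ are submultiplicative. As a locally convex space, $\Lambda$ is isomorphic to the nuclear Fr\'echet space of rapidly decreasing sequences.

The formula $\rho(a):=\sum_ja_jP_j$ defines a continuous homomorphism $\Lambda\to\cL^1\subset\cL^p$, and $\langle[\rho],e_j\rangle=2^j$. On the other hand, let $\alpha\in\kk_0(\Lambda,\C)$. Theorem~\ref{thm:growth} with $\varepsilon=1/2$ gives
\[
\langle\alpha,e_j\rangle=O\big(2^{j/2}(1+j)^{m/2}\big)
\]
for some $m$. Thus $[\rho]\neq\iota_*\alpha$, and $\iota$ is not invertible in $\kk$.

On projective limits of Banach algebras, every diffotopy invariant, half exact and $\cK$-stable functor factors through $kk$ \cite{CuD}. The functor $\kk_0(\Lambda,-)$ has these properties and does not invert $\iota$. Hence $\iota$ is not invertible in $kk$ either.
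\end{proof}

\begin{remark}
The map $\iota$ does not even have a left inverse in $\kk$. Indeed, a class $\alpha\in\kk_0(\cL^p,\C)$ has index $2^j\langle\alpha,P_0\rangle$ on $P_j$, while $\|P_j\|_p\leq2^j$. Theorem~\ref{thm:growth} forces $\langle\alpha,P_0\rangle=0$.
\end{remark}

\subsection{Proof of Theorem \ref{thm:degree}}\label{sec:proof}

We express the degree as a Chern number, replace its clutching function by a polynomial matrix in the manner of Atiyah and Bott \cite{AB}, and count the points of a degeneracy locus. The count depends on the size and degree of the matrix, but not on the size of its coefficients.

\paragraph{A Chern number.} By (K1) we may write $u_n=[Q]-[Q_0]$. Here $Q$ is an idempotent $r\times r$ matrix over the unitisation of $(J^n\C)[z_1^{\pm1},\dots,z_n^{\pm1}]$, and $Q_0\in M_r(\C)$ is its scalar part. Adding zero rows and columns, we arrange that $r>n$. Let $\Sigma$ be the finite set of coefficients of the entries of $Q-Q_0$.

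An element of $\cK(0,1)^n$ vanishes to infinite order on the boundary of the cube. It is therefore a smooth $\cK$-valued function on $\T^n$. Given $g$, the matrix $E:=g(Q)$ is then a smooth family of idempotents in $M_r(\cK^+)$ over $X:=\T^n\times\T^n$. The second factor carries the variables $z_i$. By (K2),
\begin{equation}\label{eq:chern}
\deg g=\pm\big\langle\ch([E]-[Q_0]),[X]\big\rangle .
\end{equation}

\paragraph{Truncation.} For $F\in\cK(0,1)^n$ with Fourier coefficients $\hat F(\kappa)$, $\kappa\in\Z^n$, put
\[
q_m(F):=\sum_{\kappa,i,j}(1+|\kappa|_\infty)^m(1+i)^m(1+j)^m\,|\hat F(\kappa)_{ij}|.
\]
This is a continuous seminorm. Let $F_L$ be obtained from $F$ by keeping only the terms with $|\kappa|_\infty,i,j<L$. In the supremum of the operator norm,
\[
\|F\|\leq q_m(F),\qquad\|F-F_L\|\leq L^{-m}q_m(F).
\]

Fix $m\geq1$ and put $M:=1+\max_{a\in\Sigma}q_m(g(a))$. Let $E_L$ be obtained from $E$ by truncating each coefficient $g(a)$. There is a constant $c\geq1$, depending only on $Q$, such that $\|E\|\leq cM$ and $\|E-E_L\|\leq cML^{-m}$. We choose
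\begin{equation}\label{eq:L}
L:=\big\lceil(20c^2M^2)^{1/m}\big\rceil .
\end{equation}
Then $\delta:=\|E-E_L\|\leq1/(20cM)$. Every $E'$ on the segment from $E$ to $E_L$ satisfies
\[
\|E'^2-E'\|\leq\delta(2cM+\delta+1)\leq4cM\delta\leq1/5 .
\]

For $w\in\C$ put $U_{E'}:=1+(w-1)E'$. If $|w|=1$, then
\[
\big(1+(w-1)E'\big)\big(1+(\bar w-1)E'\big)=1+|w-1|^2(E'^2-E').
\]
The two factors commute, and the right hand side is within $4/5$ of $1$. So $U_{E'}$ is invertible on $X\times S^1$.

Let $\mathbb{D}$ be the closed unit disc. By Bott periodicity, $[E]-[Q_0]\in K^0(X)$ corresponds to the class in $K^0(X\times\mathbb{D},X\times S^1)$ with clutching function $U_EU_{Q_0}^{-1}$. We have just seen that this function is homotopic to $U_{E_L}U_{Q_0}^{-1}$. Both $E_L$ and $Q_0$ preserve the subspace $V:=\C^r\otimes\C^L$ and its orthogonal complement, and they agree on the complement. We may therefore restrict to $V$.

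The class defined by $U_{Q_0}|_V$ is pulled back from $(\mathbb{D},S^1)$. Since $n\geq1$, it does not contribute to the top Chern character. So let $\eta$ be the class with clutching function $U:=U_{E_L}|_V$, a matrix of size $N:=rL$. Equation \eqref{eq:chern} becomes
\[
\deg g=\pm\langle\ch_{n+1}(\eta),[X\times\mathbb{D}]\rangle .
\]
The quotient $(X\times\mathbb{D})/(X\times S^1)$ is a suspension. Products of its cohomology classes of positive degree vanish, so $c_{n+1}(\eta)=\pm n!\,\ch_{n+1}(\eta)$. Hence
\begin{equation}\label{eq:cn}
|\deg g|\leq|\langle c_{n+1}(\eta),[X\times\mathbb{D}]\rangle| .
\end{equation}

\paragraph{Counting.} Up to sign, $c_{n+1}(\eta)$ is the primary obstruction to extending the first $N-n$ columns of $U$ from $X\times S^1$ to linearly independent vectors over $X\times\mathbb{D}$. The formula for $U$ already extends them as vectors.

By Sard's theorem we can add an arbitrarily small constant matrix to $U$ so that these columns define a map to the $N\times(N-n)$ matrices which is transverse to all rank strata. This does not change $\eta$. The stratum of corank one has real codimension $2n+2=\dim(X\times\mathbb{D})$, and the strata of higher corank have larger codimension. So the columns are dependent on a finite subset $Y$ of the interior of $X\times\mathbb{D}$. The Chern number in \eqref{eq:cn} is a signed count of the points of $Y$. Thus $|\deg g|\leq|Y|$.

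Embed $X\times\C$ in $\C^{2n+1}=\R^{4n+2}$. The entries of $U$ are polynomials in the real coordinates, of degree at most $c'L$, where $c'\geq1$ depends only on $Q$ and $n$. Consider the real algebraic set defined by the equations of the $2n$ unit circles, together with the real and imaginary parts of the maximal minors of the first $N-n$ columns. These equations have degree at most $\Delta:=c'rL^2$, and each point of $Y$ is isolated in this set.

By Milnor's theorem \cite{Mi}, a subset of $\R^k$ defined by polynomial equations of degree at most $\Delta$ has at most $\Delta(2\Delta-1)^{k-1}$ connected components. Using \eqref{eq:L} we find
\[
|\deg g|\leq(2c'rL^2)^{4n+2}\leq C\,M^{(16n+8)/m},
\]
with $C$ independent of $g$. The theorem follows on taking $q=q_m$ with $m\geq(16n+8)/\varepsilon$.\qed

\section{On the two topological $K$-theories}\label{sec:two}

Let $s$ be the algebra of rapidly decreasing sequences with the pointwise product. By Lemma~\ref{lem:fine}, the locally convex algebra $s\hot\C[t]$ consists of the polynomials with coefficients in $s$. We write its elements as sequences $f=(f_j)_{j\geq0}$ of complex polynomials, and consider the closed subalgebra
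\[
\Omega:=\{f\in s\hot\C[t]\mid f_j(0)=f_j(4^j)=0\text{ for all }j\}.
\]
It is commutative, and it is nuclear because $s$ and $\C[t]$ are.

Fix $h\in\C[0,1]$ with $h(0)=1$ and $h(1)=0$. There are continuous homomorphisms
\[
\ev_j:\Omega\to\C(0,1),\qquad\ev_j(f):=f_j(4^jh).
\]
Since $\kk_{-1}(\C,B(0,1))=\kk_0(\C,B)$, we can form $d_j:=\deg\circ(\ev_j)_*$. This is an integer valued homomorphism on both $\kk_{-1}(\C,\Omega)$ and $kk_{-1}^{\cL^p}(\C,\Omega)$, and it satisfies $d_j\iota_*=d_j$.

\begin{lemma}\label{lem:slow}
For $y\in\kk_{-1}(\C,\Omega)$ and every $\varepsilon>0$ we have $d_j(y)=O(2^{\varepsilon j})$.
\end{lemma}
\begin{proof}
Represent $y$ by $f:J^{n+1}\C\to\cK\hot\Omega(0,1)^n$, and let $\Sigma\subset J^{n+1}\C$ be as in Theorem~\ref{thm:degree}. By Lemma~\ref{lem:fine}, each $f(a)$ gives a polynomial $\sum_iF_it^i$ with coefficients $F_i\in s\hot\cK(0,1)^n$. Let $d\geq1$ bound the degrees of these polynomials for $a\in\Sigma$.

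The class $(\ev_j)_*y$ is represented by a homomorphism $g_j$ with
\[
g_j(a)=\sum_{i\leq d}4^{ij}\,h^i\,F_{ij}\qquad(a\in\Sigma),
\]
where $F_{ij}\in\cK(0,1)^n$ is the $j$-th component of $F_i$. These components form a bounded set. So $q(g_j(a))=O(4^{dj})$ for every continuous seminorm $q$ on $\cK(0,1)^{n+1}$, with $d$ independent of $q$. Apply Theorem~\ref{thm:degree} with the exponent $\varepsilon/(2d)$.
\end{proof}

We now construct a class of exponential growth. Recall that $J\C$ consists of the polynomials $\phi$ with $\phi(0)=\phi(1)=0$. Put
\[
\chi:J\C\to\Omega\hot\cL^p,\qquad\chi(\phi):=\sum_{j\geq0}\phi(4^{-j}t)\,e_j\otimes P_j .
\]
In any continuous seminorm on $\Omega$, the element $\phi(4^{-j}t)e_j$ is $O(4^{-j}(1+j)^m)$ for some $m$. As $\|P_j\|_p\leq2^j$, the series converges absolutely. The map $\chi$ is a homomorphism, and it is continuous because $J\C$ is fine. So it defines a class $[\chi]\in kk_{-1}^{\cL^p}(\C,\Omega)$.

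Let $\zeta\in\kk_{-1}(\C,\Omega)$ be the class of $\phi\mapsto\phi(t)e_0$. Let $\sigma:\Omega\to\Omega$ be the continuous endomorphism given by $(\sigma f)_0=0$ and $(\sigma f)_j(t)=f_{j-1}(t/4)$ for $j\geq1$.

\begin{lemma}\label{lem:fast}
We have $d_j[\chi]=2^j$ and $(1-2\sigma_*)[\chi]=\iota_*\zeta$. However, $\zeta$ is not in the image of $1-2\sigma_*$ on $\kk_{-1}(\C,\Omega)$.
\end{lemma}
\begin{proof}
The composite of $\chi$ with $\ev_j\otimes\mathrm{id}$ is $\phi\mapsto\phi(h)P_j$. It is the restriction of the homomorphism $T\C\to C_0([0,1),\Cpt)$ with $x\mapsto hP_j$, which covers $\hat P_j:\C\to\Cpt$. By naturality of $\partial$, its degree is the rank of $P_j$. The same argument gives $d_0(\zeta)=1$ and $d_j(\zeta)=0$ for $j>0$.

Choose isometries $v_1,v_2$ of $H$ which map each $H_j$ onto two orthogonal halves of $H_{j+1}$. Then $\chi$ is the orthogonal sum of $\phi\mapsto\phi(t)e_0\otimes P_0$ and the two homomorphisms $(\sigma\otimes\mathrm{Ad}\,v_i)\chi$. Each $\mathrm{Ad}\,v_i$ acts trivially on $kk^{\cL^p}$, because the unitary \eqref{eq:dilation} is joined to $1$ by a norm smooth path. Thus $[\chi]=\iota_*\zeta+2\sigma_*[\chi]$.

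Finally, suppose that $(1-2\sigma_*)y=\zeta$ for some $y\in\kk_{-1}(\C,\Omega)$. We have $\ev_0\sigma=0$ and $\ev_j\sigma=\ev_{j-1}$ for $j\geq1$. It follows that $d_0(y)=1$ and $d_j(y)=2d_{j-1}(y)$. This contradicts Lemma~\ref{lem:slow}.
\end{proof}

\begin{theorem}\label{thm:two}
Let $1\leq p\leq\infty$. The map $\kk_0(\C,A)\to kk_0^{\cL^p}(\C,A)$ fails to be surjective for some commutative nuclear locally convex algebra $A$, and fails to be injective for some nuclear locally convex algebra $A$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:slow} and~\ref{lem:fast}, $[\chi]$ is not in the image of $\kk_{-1}(\C,\Omega)$. By periodicity, surjectivity then fails in degree $0$ for $A=\Omega(0,1)$.

For the second statement take the nuclear algebra
\[
A:=\{(f,F)\in\Omega\oplus M_2(\Omega)[0,1]\mid F(0)=\diag(f,0),\ F(1)=\diag(\sigma f,\sigma f)\}.
\]
The linearly split extension $0\to M_2(\Omega)(0,1)\to A\to\Omega\to0$ is a pullback of the extension $M_2(\Omega)[0,1]\to M_2(\Omega)\oplus M_2(\Omega)$. The boundary map of the latter is the difference of the two components. Using matrix stability, we obtain an exact sequence
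\[
\kk_{-1}(\C,\Omega)\xrightarrow{\ 1-2\sigma_*\ }\kk_{-1}(\C,\Omega)\longrightarrow\kk_{-2}(\C,A),
\]
which $\iota_*$ maps to the corresponding sequence for $kk^{\cL^p}$. By Lemma~\ref{lem:fast}, the image of $\zeta$ in $\kk_{-2}(\C,A)$ is non-zero and is killed by $\iota_*$. Periodicity moves this class to degree $0$.
\end{proof}

Together with Theorems~\ref{thm:CT} and~\ref{thm:cusp}, this shows that for $p>1$ neither of the natural maps
\[
K_0(A\hot\cK)\longrightarrow\kk_0(\C,A)\longrightarrow K_0(A\hot\cL^p)
\]
is an isomorphism in general.

\section{The fundamental class of $S^2$}\label{sec:sphere}

Let $A=C^k(S^2)$ with $1\leq k<\infty$. Then $K_0(A)=K^0(S^2)$ is freely generated by $[1]$ and the Bott element $b$. The Dirac operator defines a finitely summable Fredholm module over $A$ whose index on $b$ is $\pm1$ \cite{Con}. By matrix stability and the natural map $K_0(A)\to\kk_0(\C,A)$, the index of a class $\alpha\in\kk_0(A,\C)$ extends to a homomorphism $K_0(A)\to\Z$.

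\begin{proposition}\label{prop:sphere}
Let $1\leq k<\infty$. Every class in $\kk_0(C^k(S^2),\C)$ vanishes on the Bott element. In particular, none of them induces the index map of the Dirac operator.
\end{proposition}
\begin{proof}
Choose a smooth function $\psi:[0,\pi]\to[0,\pi]$ which equals $0$ near $0$ and $\pi$ near $\pi$. In spherical coordinates, $(\theta,\varphi)\mapsto(\psi(\theta),N\varphi)$ is a smooth self-map of $S^2$ of degree $N$. Pull back the Bott projection along this map. We obtain idempotents $E_N\in M_2(A)$ with
\[
[E_N]=[1]+Nb,\qquad\|E_N\|_{C^k}=O(N^k).
\]
Let $\alpha\in\kk_0(A,\C)\cong\kk_0(M_2(A),\C)$. Theorem~\ref{thm:growth} for the Banach algebra $M_2(A)$, with $\varepsilon=1/(2k)$, gives
\[
\langle\alpha,1\rangle+N\langle\alpha,b\rangle=O(N^{1/2}).
\]
Hence $\langle\alpha,b\rangle=0$.
\end{proof}

\end{document}
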